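\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\eps}{\varepsilon}

\title{Polarized presymplectic manifolds and geometric quantization}
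\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quantization commutes with reduction for compact presymplectic manifolds with a non-negative polarization, with no Riemannian hypothesis on the null foliation. Quantization is taken in Kostant's cohomological sense. The result is an isomorphism in every degree, and it holds at singular levels of the moment map. The proof rests on a vanishing theorem for leafwise elliptic complexes on which a gradient flow acts trivially up to homotopy. Applications to transversely K\"ahler foliations, non-algebraic K\"ahler manifolds, twist flows and Anosov flows are described.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold with a prequantum line bundle $(L,\nabla)$. In the Kostant--Souriau theory one chooses a polarization, that is, an involutive Lagrangian subbundle $P\subset T_\bC M$. The connection is flat along $P$, and the quantization of $M$ is the graded vector space
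\begin{equation}\label{e:Q}
\cQ(M)=H\big(\Gamma(M,\wedge P^*\otimes L),d_P\big).
\end{equation}
For a K\"ahler polarization this is the Dolbeault cohomology of $L$. For a real polarization given by a torus fibration, it has one generator for each Bohr--Sommerfeld fiber \cite{Sniatycki}. Suppose a compact group $G$ acts on this data. The principle that \emph{quantization commutes with reduction} predicts that the invariant part of $\cQ(M)$ is the quantization of the symplectic quotient.

For K\"ahler polarizations the principle was proved in degree zero by Guillemin and Sternberg \cite{GS}, and at singular levels by Sjamaar \cite{Sjamaar}. The higher degrees are due to Teleman \cite{Teleman} and Zhang \cite{Zhang}; see also \cite{Braverman,HalpernLeistner}. There are results for the vertical polarization of a cotangent bundle \cite{Gotay}, and for CR manifolds \cite{HMM,HHMM}. For general symplectic manifolds, \eqref{e:Q} is usually replaced by the index of a Spin$_c$ Dirac operator, and the principle is then an equality of integers \cite{Meinrenken,MeinrenkenSjamaar,TianZhang,Paradan}.

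Lin, Loizides, Sjamaar and Song \cite{LLSS} extended the index version to presymplectic manifolds. Here $\omega$ is closed and of constant rank, with null foliation $\f$, and a Lie algebra $\g$ acts transversely to $\f$. The reduced space is the level set $M_0=\mu^{-1}(0)$ of the moment map, with the larger foliation $\f_0$ generated by $\f$ and $\g$. Their reduction procedure works for any $\f$. Their quantization needs a holonomy-invariant transverse metric, so $\f$ must be Riemannian. As they point out, this is a restrictive assumption. It excludes Anosov flows, and even the twist flow on an energy surface of an integrable system.

In this article we prove the principle for the quantization \eqref{e:Q}, with no hypothesis on $\f$. A polarization of a presymplectic manifold is an involutive maximal isotropic subbundle $P\subset T_\bC M$, subject to the usual regularity conditions on
\[ D=P\cap TM,\qquad E=(P+\overline P)\cap TM. \]
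We assume that $P$ is non-negative, which allows real, K\"ahler and mixed polarizations. The foliations defined by $D$ and $E$ may have non-compact leaves and arbitrary holonomy. We call a Hamiltonian action \emph{polarized} if it preserves $P$ and its moment map is constant along $D$. The second condition is automatic when $D=T\f$, and also when the leaves of $D$ are complete (Remark \ref{r:complete}).

The formula \eqref{e:Q} takes cohomology along the leaves of $\f$, so the invariants of $\g$ should be taken cohomologically as well. We write $\cQ_\g(M)$ for the cohomology of the Lie algebroid $\g\ltimes P$ with coefficients in $L$. This is the quantum BRST cohomology of the constraint $\mu=0$, cf.\ \cite{KostantSternberg}. In degree zero it is the space of $\g$-invariant polarized sections. Our main result is the following.

\begin{theorem}\label{t:intro}
Let $(M,\omega)$ be a compact presymplectic manifold with a non-negative polarization and a prequantum line bundle. Let a compact Lie algebra $\g$ have a polarized Hamiltonian action on $M$. Suppose that $0$ is a regular value of the moment map on each leaf of $E$. Then restriction to $M_0$ induces an isomorphism
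\[ \cQ_\g(M)\cong\cQ(M_0) \]
in every degree.
\end{theorem}

The two sides may be infinite dimensional and non-Hausdorff, and no closures are taken. Theorem \ref{t:intro} is contained in Theorem \ref{t:main}. That theorem also covers singular levels, other coefficient bundles under a sharp weight condition, and ordinary invariants for the action of a compact group. To our knowledge it is new even for mixed polarizations of symplectic manifolds. The same proof applies to basic sections, and gives the following refinement of \cite[Theorem 1.1]{LLSS}.

\begin{theorem}\label{t:introbasic}
Suppose in addition that $D=T\f$, so that $\f$ is transversely K\"ahler. Then for every $q$, restriction induces an isomorphism of basic Dolbeault cohomology groups
\[ H^{0,q}_\bas(M,\f,L)^\g\cong H^{0,q}_\bas(M_0,\f_0,L_0). \]
\end{theorem}

The theorem of \cite{LLSS} for transversely K\"ahler foliations follows by taking Euler characteristics. We do not recover their theorem for non-integrable almost complex structures, because our method needs a polarization.

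Neither Hodge theory nor geometric invariant theory is available in this generality, and our approach is dynamical. The moment map defines a section of $\g\ltimes P$ whose anchor is the negative gradient of $\frac12|\mu|^2$ along $E$. By Cartan's formula, transport along this flow is homotopic to the identity. It is not a contraction, since derivatives grow near the unstable critical points. We show that it becomes one after smoothing along $E$ at a suitable variable scale, because most points escape from the critical set.

Several ingredients have earlier sources. The use of $|\mu|^2$ and the weight inequalities at its critical points follow \cite{Kirwan,Teleman,TianZhang,Paradan}. Gradient flows were used as chain homotopies in de Rham theory by Harvey and Lawson \cite{HarveyLawson}, and studied as transfer operators by Dang and Rivi\`ere \cite{DangRiviere}. Our exponential weights are those of Witten deformation and of Carleman estimates \cite{AndreottiVesentini}. The contraction estimate is an inequality of Lasota--Yorke type, cf.\ \cite{BKL}.

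Section \ref{s:background} fixes definitions. Section \ref{s:flows} proves the vanishing theorem, which is independent of symplectic geometry. Section \ref{s:localization} uses it to localize the quantization to $\mu^{-1}(0)$, and Section \ref{s:qr} deduces the main results. Section \ref{s:examples} contains examples.

\section{Background on polarizations}\label{s:background}

\subsection{Polarized presymplectic manifolds}
Let $M$ be a compact manifold, and let $\omega$ be a closed $2$-form of constant rank with null foliation $\f$.

\begin{definition}
A \emph{polarization} is an involutive complex subbundle $P\subset T_\bC M$ with maximal isotropic fibers, such that $D=P\cap TM$ has constant rank and $E=(P+\overline P)\cap TM$ is involutive. It is \emph{non-negative} if $i\omega(p,\bar p)\ge0$ for all $p\in P$.
\end{definition}

In the symplectic case these are the strongly integrable polarizations of \cite{Woodhouse}. We have $T\f\subset D\subset E$, and $E$ is the $\omega$-orthogonal of $D$. The bundle $E/D$ has a complex structure $J$ such that $P/D_\bC=\{v+iJv\}$. From now on $P$ is non-negative, which means that $\omega(\cdot,J\cdot)$ is an inner product on $E/D$.

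A \emph{prequantum line bundle} is a Hermitian line bundle with a unitary connection satisfying $\frac{i}{2\pi}\nabla^2=\omega$. Its quantization is defined by \eqref{e:Q}.

\subsection{Polarized Hamiltonian actions}
A \emph{transverse Hamiltonian action} of a Lie algebra $\g$ is given by a map $\mu\colon M\to\g^*$ and vector fields $\xi_M$, linear in $\xi\in\g$, such that the functions $\mu^\xi=\langle\mu,\xi\rangle$ satisfy
\begin{equation}\label{e:moment}
\iota(\xi_M)\omega=-d\mu^\xi,\qquad \xi_M\mu^\eta=\omega(\xi_M,\eta_M)=\mu^{[\xi,\eta]}.
\end{equation}
The $\xi_M$ are determined by $\mu$ modulo $T\f$, and $[\xi_M,\eta_M]\equiv[\xi,\eta]_M$ modulo $T\f$. We put $Z=\mu^{-1}(0)$.

\begin{definition}
The action is \emph{polarized} if $[\xi_M,\Gamma(P)]\subset\Gamma(P)$ for all $\xi$, and $\mu$ is constant along $D$. The second condition says that each $\xi_M$ is tangent to $E$.
\end{definition}

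\begin{remark}\label{r:complete}
The second condition always holds if $D=T\f$. In general, let $\phi$ be a local function that is constant along $E$. Its Hamiltonian vector field $X_\phi$ is tangent to $D$. These fields define the usual affine structure on the leaves of $D$, transverse to $\f$. If $\xi_M$ preserves $P$, then $X_\phi\mu^\xi=-\xi_M\phi$ is again constant along $E$, so $\mu^\xi$ is affine on the leaves of $D$. Since $\mu^\xi$ is bounded, it is constant on every leaf whose geodesics are defined for all time.
\end{remark}

Given a polarized action, define
\[ A=\g\ltimes P=\{(\xi,v)\in\g_\bC\times T_\bC M\mid v-\xi_M\in P\}. \]
This is a complex Lie algebroid with anchor $\rho(\xi,v)=v$ and bracket
\begin{equation}\label{e:bracket}
[(\xi,v),(\eta,w)]=\big([\xi,\eta]+v\eta-w\xi,\ [v,w]\big).
\end{equation}
The anchor takes values in $E_\bC$. For $\xi\in\g$ we write $\hat\xi$ for the section $(\xi,\xi_M)$.

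A \emph{representation} of $A$ is a vector bundle $\cV$ with a flat $A$-connection $\nabla^A$. The cochain complex is $\Omega(A,\cV)=\Gamma(M,\wedge A^*\otimes\cV)$. Each section $s$ of $A$ defines a contraction $\iota_s$ and a Lie derivative $\cL_s=d\iota_s+\iota_sd$. By \eqref{e:moment}, Kostant's formula
\begin{equation}\label{e:kostant}
\nabla^A_{(\xi,v)}=\nabla_v+2\pi i\mu^\xi
\end{equation}
makes a prequantum line bundle into a representation. We define $\cQ_\g(M)$ to be the cohomology of $\Omega(A,L)$.

\subsection{Three invariant complexes}\label{s:three}
We treat three notions of invariance together. In each case $\cC$ is the complex of cochains in $\Omega(A,\cV)$ that are annihilated by $\iota_s$ and $\cL_s$ for all sections $s$ of a subalgebroid $A'$.
\begin{enumerate}
\item[(A)] \emph{The general case.} Here $A'=0$ and $\cC=\Omega(A,\cV)$.
\item[(B)] \emph{Group actions.} A compact connected group $G$ acts on $M$ and $\cV$, with infinitesimal generators $\xi_M$ and $\nabla^A_{\hat\xi}$. Here $A'$ is spanned by the $\hat\xi$, and $\cC=\Gamma(\wedge P^*\otimes\cV)^G$ with differential $d_P$.
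\item[(C)] \emph{Transversely K\"ahler foliations.} We have $D=T\f$, and $\cV$ has a Hermitian metric invariant under $\f$ and $\g$. Here $A'$ is spanned by $T\f$ and the $\hat\xi$, and $\cC$ is the $\g$-invariant part of the basic Dolbeault complex of $\cV$.
\end{enumerate}
In each case the elements of $\cC$ are sections of $\cE=\wedge(A/A')^*\otimes\cV$. We write $\cC_Z$ for the complex of germs of such cochains along $Z$.

\section{Gradient flows and leafwise elliptic complexes}\label{s:flows}

\subsection{The vanishing theorem}\label{s:statement}
In this section $M$ is any compact Riemannian manifold, $E\subset TM$ is an involutive subbundle of rank $n$, and $f\ge0$ is a smooth function. Let $V$ be minus the gradient of $f$ along $E$, and let $\varphi_t$ be its flow. We are given the following data.
\begin{enumerate}
\item[(i)] A graded Hermitian vector bundle $\cE$, and a first order operator $d$ of degree $1$ on its sections. It differentiates only along $E$, satisfies $d^2=0$, and defines an elliptic complex on each leaf.
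\item[(ii)] A bundle endomorphism $\iota$ of degree $-1$.
\item[(iii)] An operator $\cL$ of degree $0$ with $\cL(\phi u)=(V\phi)u+\phi\cL u$ for all functions $\phi$.
\item[(iv)] A compact Lie group $G$, possibly trivial, that acts preserving all of the above, such that $\cL=d\iota+\iota d$ on invariant sections.
\end{enumerate}
At a zero $x$ of $V$, the operator $\cL$ induces an endomorphism $\cL_x$ of $\cE_x$. The Hessian of $f$ along the leaf is a symmetric endomorphism $S_x$ of $E_x$. Let $\Lambda(x)$ be the sum of the absolute values of its negative eigenvalues, counted with multiplicity.

\begin{theorem}\label{t:vanishing}
Assume that $n\ge2$ or $V=0$. Suppose that at each zero $x$ of $V$ with $f(x)>0$, every eigenvalue of $\cL_x$ has real part less than $\Lambda(x)$. Then the complex of smooth $G$-invariant sections of $\cE$ with compact support in $\{f>0\}$ is acyclic.
\end{theorem}

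Nothing is assumed about the structure of the critical set. If $V=0$, then $\cL$ is an invertible bundle map over $\{f>0\}$, and $\iota\cL^{-1}$ is a contracting homotopy. We therefore assume $n\ge2$.

The operator $\cL$ generates the transport operators
\[ (T_tu)(x)=\Theta_t(x)\,u(\varphi_tx),\qquad \Theta_t(x)\colon\cE_{\varphi_tx}\to\cE_x. \]
At a zero of $V$ we have $\Theta_t(x)=e^{t\cL_x}$. For $t\ge0$ and any $a$, the operator $T_t$ preserves sections supported in $\{f\ge a\}$. On invariant sections it commutes with $d$, because $\cL$ does. So for closed invariant $u$,
\begin{equation}\label{e:homotopy}
T_\tau u=u+d\int_0^\tau\iota T_tu\,dt.
\end{equation}

\subsection{Smoothing at a variable scale}
Fix $a>0$ and an integer $k\ge0$, and put $U=\{f>a\}$. The proof uses two further parameters. The time $\tau\ge1$ will be chosen large, and afterwards $\eps>0$ will be chosen small. Constants $C,c>0$ may depend on $a$ and $k$, but not on $\tau$ or $\eps$. Constants $C_\tau,c_\tau$ may also depend on $\tau$. Using fixed connections, let $|u|_j(x)$ be the largest norm at $x$ of a covariant derivative of $u$ of order at most $j$. This includes derivatives transverse to $E$.

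Define a function on $U$ by
\[ \delta=\eps\,(f-a). \]
Let $B_x$ be the ball of radius $\delta(x)$ about $x$ in its leaf. For small $\eps$ we have $\delta\le1$, the ball lies in a plaque, and
\begin{equation}\label{e:slow}
\tfrac12\delta(x)\le\delta(y)\le2\delta(x)\qquad(y\in B_x).
\end{equation}

The leafwise Laplacian $dd^*+d^*d$ has a parametrix in the calculus of leafwise pseudodifferential operators with smooth dependence on the transverse coordinates \cite{Connes}. Composing it with $d^*$ and averaging over $G$, we obtain an invariant operator $\Pi$ of order $-1$ such that
\[ d\Pi+\Pi d=1-R_0, \]
where $R_0$ has a smooth leafwise kernel. Take foliation coordinates $(z,s)$, with $s$ constant on plaques. The kernel of $\Pi$ has the form $q(z,s,z-z')$, where
\begin{equation}\label{e:kernel}
|\partial_{z,s}^\alpha\partial_\zeta^\gamma q(z,s,\zeta)|\le C_{\alpha\gamma}|\zeta|^{1-n-|\gamma|}.
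\end{equation}

Choose $\theta\in C_c^\infty([0,1))$ equal to $1$ near $0$, and put $\vartheta(x,y)=\theta(r(x,y)^2/\delta(x)^2)$, where $r$ is the distance in the plaque. Let $\Pi_\eps$ be the operator with kernel $\vartheta(x,y)\Pi(x,y)$, and let
\[ R=1-d\Pi_\eps-\Pi_\eps d. \]
Both operators are $G$-invariant. By \eqref{e:slow} they preserve smooth sections with compact support in $U$.

\begin{lemma}\label{l:smoothing}
The operator $R$ has a smooth leafwise kernel $R(x,y)$, supported where $y\in B_x$. Its derivatives of order $j\le k$ in foliation coordinates are bounded by $C\delta(x)^{-n-j}$. Moreover, for $j\le k$,
\begin{equation}\label{e:crude}
|\Pi_\eps u|_j(x)+|Ru|_j(x)\le C\delta(x)^{-j}\sup_{B_x}|u|_j.
\end{equation}
\end{lemma}

\begin{proof}
The derivatives of $\vartheta$ of order $j$ are $O(\delta(x)^{-j})$. The kernel of $d\Pi+\Pi d$ is obtained by applying a first order operator in $(x,y)$ to the kernel of $\Pi$. Since $\vartheta=1$ near the diagonal, the kernel of $R$ is $\vartheta R_0$ plus terms that are products of a first derivative of $\vartheta$, the kernel of $\Pi$, and smooth coefficients. These terms are supported where $r(x,y)$ is comparable to $\delta(x)$, so \eqref{e:kernel} gives the stated bounds.

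For \eqref{e:crude}, write each operator as an integral over $\zeta=z-z'$ and differentiate under the integral sign.
\end{proof}

\subsection{Escape from the critical set}
For $j\ge0$ define weights
\[ W_j=\delta^{-j}\exp\Big(-\frac1{\eps\delta}\Big)\ \text{ on }U,\qquad W_j=0\ \text{ outside }U. \]
These are bounded functions, and $W_j\le W_{j+1}$. Let
\[ \Delta(y)=f(y)-f(\varphi_\tau y)=\int_0^\tau|V(\varphi_ty)|^2\,dt. \]
Since $|V(\varphi_ty)|\ge e^{-Ct}|V(y)|$ and $\tau\ge1$, we have
\begin{equation}\label{e:drop}
\Delta(y)\ge c|V(y)|^2.
\end{equation}

\begin{lemma}\label{l:weight}
For small $\eps$ and $j\le k$, the weight $W_j$ is a non-decreasing function of $f$. For $x\in U$ and $y\in B_x$,
\[ W_j(\varphi_\tau y)\le C\,W_j(x)\exp\Big(-\frac{\Delta(y)}{4\delta(x)^2}\Big). \]
\end{lemma}

\begin{proof}
As a function of $f$, the logarithm of $W_j$ has derivative $\delta^{-2}(1-j\eps\delta)$ and second derivative $-\eps\delta^{-3}(2-j\eps\delta)$. For small $\eps$ it is therefore concave, with derivative between $\frac12\delta^{-2}$ and $\delta^{-2}$.

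Write $\delta=\delta(x)$. Taylor's formula along the leaf gives $f(y)-f(x)\le\delta|V(y)|+C\delta^2$. By concavity, if $\varphi_\tau y\in U$ then
\[ \log\frac{W_j(\varphi_\tau y)}{W_j(x)}\le C+\frac{|V(y)|}{\delta}-\frac{\Delta(y)}{2\delta^2}. \]
By \eqref{e:drop}, $|V(y)|/\delta\le C+\Delta(y)/4\delta^2$, and the claim follows.
\end{proof}

The next lemma is the only place where the hypothesis on $\cL_x$ is used. Put
\[ I(x)=\delta(x)^{-n}\int_{B_x}\|\Theta_\tau(y)\|\exp\Big(-\frac{\Delta(y)}{4\delta(x)^2}\Big)\,dy. \]

\begin{lemma}\label{l:escape}
For every $\tau\ge1$ we have $\limsup_{\eps\to0}\,\sup_UI\le Ce^{-c\tau}$.
\end{lemma}

\begin{proof}
The zeros of $V$ in $\{f\ge a\}$ form a compact set, on which $\cL_x$ and $\Lambda(x)$ are continuous. By hypothesis there are constants such that on this set
\begin{equation}\label{e:growth}
\|e^{\tau\cL_x}\|\le Ce^{(\Lambda(x)-2c)\tau}.
\end{equation}
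Fix this value of $c$.

Take sequences $\eps_m\to0$ and $x_m\in U$, and let $\delta_m=\eps_m(f(x_m)-a)$. We may pass to subsequences. If $|V(x_m)|/\delta_m\to\infty$, then $I(x_m)\to0$ by \eqref{e:drop}. Otherwise we may assume that $x_m$ converges to a zero $x$ of $V$ with $f(x)\ge a$, and that $V(x_m)/\delta_m$ converges to some $v\in E_x$.

Parametrize $B_{x_m}$ by $y=\exp_{x_m}(\delta_m\zeta)$ with $|\zeta|\le1$, using the exponential map of the leaf. Then $V(y)/\delta_m\to v-S_x\zeta$. Also $V(\varphi_ty)=d\varphi_t(V(y))$, and $d\varphi_t|_{E_y}\to e^{-tS_x}$. These limits are uniform in $\zeta$ and in $t\in[0,\tau]$. Hence
\[ \lim I(x_m)=\|e^{\tau\cL_x}\|\int_{|\zeta|\le1}\exp\Big(-\frac14\int_0^\tau|e^{-tS_x}(v-S_x\zeta)|^2dt\Big)d\zeta. \]

Diagonalize $S_x$ and enlarge the ball to a cube. The integral is then at most a product of $n$ one-dimensional integrals, each at most $2$. For an eigenvalue $-\lambda$ with $\lambda\ge c/n$, the corresponding factor is at most
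\[ \int_\bR\exp\Big(-\frac14e^{2\lambda(\tau-1)}(v_j+\lambda\zeta_j)^2\Big)d\zeta_j=\frac{2\sqrt\pi}{\lambda}e^{-\lambda(\tau-1)}\le Ce^{-\lambda\tau}. \]
The remaining negative eigenvalues contribute at most $c$ to $\Lambda(x)$. So the product is at most $Ce^{(c-\Lambda(x))\tau}$, and \eqref{e:growth} completes the proof.
\end{proof}

\subsection{The contraction}
For smooth sections with compact support in $U$, define
\[ \|u\|_j=\max_{i\le j}\,\sup_U\frac{|u|_i}{W_i},\qquad \|u\|_{-1}=0,\qquad K=R\,T_\tau. \]

\begin{proposition}\label{p:contraction}
One can choose $\tau$ and $\eps$ so that, for some constant $C'$,
\[ \|K^mu\|_j\le C'2^{-m}\|u\|_j\qquad(m\ge0,\ 0\le j\le k). \]
\end{proposition}

\begin{proof}
We estimate the derivatives of order $j\le k$ of
\[ Ku(x)=\int_{B_x}R(x,y)\,\Theta_\tau(y)\,u(\varphi_\tau y)\,dy. \]
Fix a finite foliation atlas, with trivializations of $\cE$. There is $\sigma>0$, depending on $\tau$, with the following property for small $\eps$. If $|V(x)|\le\sigma$, then the trajectories of duration $\tau$ that start near $B_x$ remain in a single chart.

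Suppose first that $|V(x)|>\sigma$. By \eqref{e:crude}, \eqref{e:drop} and Lemma \ref{l:weight},
\[ |Ku|_j(x)\le C_\tau\,\delta(x)^{-j}e^{-c_\tau/\delta(x)^2}\,W_j(x)\|u\|_j. \]
The coefficient of $W_j(x)\|u\|_j$ tends to zero uniformly as $\eps\to0$.

Suppose now that $|V(x)|\le\sigma$. Since $V$ is tangent to the leaves, in the chart we have $\varphi_\tau(z',s)=(\psi(z',s),s)$. Substituting $z''=\psi(z',s)$ gives
\[ Ku(z,s)=\int\kappa(z,s,z'')\,u(z'',s)\,dz''. \]
By Lemma \ref{l:smoothing}, the derivatives of $\kappa$ of order $l$ are at most $C_\tau\delta(x)^{-n-l}$. Its support in $z''$ has volume at most $C_\tau\delta(x)^n$.

Differentiate $j$ times in $(z,s)$. By Lemma \ref{l:weight}, a term in which $i<j$ derivatives fall on $u$ is at most
\[ C_\tau\,\delta(x)^{i-j}W_i(x)\|u\|_i\le C_\tau W_j(x)\|u\|_{j-1}. \]
In a term in which all $j$ derivatives fall on $u$, we undo the substitution. Such a term is at most
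\[ C\delta(x)^{-n}\int_{B_x}\|\Theta_\tau(y)\|\,|u|_j(\varphi_\tau y)\,dy\le C\,I(x)\,W_j(x)\|u\|_j. \]
The constant in this last bound does not depend on $\tau$.

By Lemma \ref{l:escape}, we can therefore choose $\tau$ and then $\eps$ so that
\[ \|Ku\|_j\le\tfrac14\|u\|_j+C_\tau\|u\|_{j-1}\qquad(0\le j\le k). \]
For $\gamma\le1/(4C_\tau)$, the operator $K$ has norm at most $\frac12$ with respect to the norm $\sum_{i\le j}\gamma^i\|u\|_i$. This norm is equivalent to $\|u\|_j$.
\end{proof}

\begin{corollary}\label{c:approx}
Let $0<a<a'$ and $k\ge0$. There is a constant $C''\ge1$ with the following property. Let $u$ be a smooth closed invariant section supported in $\{f\ge a'\}$, and let $\sigma>0$. Then there is a smooth invariant section $v$, supported in $\{f\ge a\}$, such that
\[ \|u-dv\|_{C^k}\le\sigma,\qquad\|v\|_{C^j}\le C''\|u\|_{C^j}\quad(0\le j\le k). \]
\end{corollary}

\begin{proof}
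Fix $\tau$ and $\eps$ as in Proposition \ref{p:contraction}. Constants may now depend on both. Put
\[ h=\Pi_\eps T_\tau-\int_0^\tau\iota T_t\,dt. \]
By \eqref{e:homotopy} and the definition of $R$, we have $Ku=u-dhu$ for closed invariant $u$. In particular $Ku$ is again closed and invariant. Thus $v=\sum_{l<m}hK^lu$ satisfies $u-dv=K^mu$.

Since $W_j$ does not increase along the flow, $|T_tu|_j\le CW_j\|u\|_j$ for $0\le t\le\tau$. By \eqref{e:slow} and \eqref{e:crude}, it follows that $|hu|_j\le C(\sup W_{2j})\|u\|_j$. Also $\|u\|_{C^j}\le C\|u\|_j$, and the reverse inequality holds for $u$ supported in $\{f\ge a'\}$. Now apply Proposition \ref{p:contraction} with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vanishing}]
Let $u_0$ be closed and invariant, with support in $\{f\ge a_0\}$ for some $a_0>0$. Choose $a_0>a_1>\cdots$ with a positive limit $a_\infty$. Let $C_m$ be the constant of Corollary \ref{c:approx} for $a=a_{m+1}$, $a'=a_m$ and $k=m+1$.

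Inductively choose $v_m$, supported in $\{f\ge a_{m+1}\}$, so that $u_{m+1}=u_m-dv_m$ satisfies
\[ \|u_{m+1}\|_{C^{m+1}}\le2^{-m-1}/C_{m+1},\qquad\|v_m\|_{C^m}\le C_m\|u_m\|_{C^m}. \]
Then $\|v_m\|_{C^m}\le2^{-m}$ for $m\ge1$. So $v=\sum v_m$ converges in $C^\infty$. It is invariant, is supported in $\{f\ge a_\infty\}$, and satisfies $dv=u_0$.
\end{proof}

\subsection{Basic sections}
Let $\f$ be a Riemannian foliation of the compact manifold $M$, with a transverse isometric action of a Lie algebra $\g$. Suppose that $f$ and the data (i)--(iii) are given on the local transversals, with $E$ the whole tangent bundle, and are invariant under holonomy and $\g$. Suppose that $\Box=dd^*+d^*d$ is a constant multiple of a Laplace type operator, and that $\cL=d\iota+\iota d$ on $\g$-invariant sections.

\begin{proposition}\label{p:basic}
Theorem \ref{t:vanishing} holds for the complex of $\g$-invariant basic sections.
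\end{proposition}

\begin{proof}
The operators $T_t$ act on these sections, through the flow of any foliate lift of $V$. We need a parametrix that does the same. Choose an even Schwartz function $\chi$ with $\chi(0)=1$ whose Fourier transform is supported in a small interval. On each transversal put
\[ \Pi=d^*\,\Box^{-1}\big(1-\chi(\sqrt\Box)\big). \]
The function $(1-\chi(t))/t^2$ is a symbol of order $-2$, with Fourier transform supported in the same interval. So $\Pi$ is a pseudodifferential operator of order $-1$ \cite[Ch.~XII]{Taylor}, and $d\Pi+\Pi d=1-\chi(\sqrt\Box)$.

By finite propagation speed, $\Pi u(x)$ is defined by the wave equation on a small transversal ball about $x$, and depends only on the data on that ball. Since $M$ is compact, such balls exist with a uniform radius, and they are independent of the chart up to holonomy. Hence $\Pi_\eps$ and $R$ commute with holonomy and with the local flows of $\g$, and they act on invariant basic sections.

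All the estimates above are pointwise estimates on the balls $B_x$ and their images under the flow. They hold unchanged with transversals in place of plaques, and with no variable $s$.
\end{proof}

\section{Localization}\label{s:localization}

We return to the setting of Section \ref{s:background}. In this section $\g$ is a compact Lie algebra with a polarized Hamiltonian action. We use an invariant inner product to identify $\g^*$ with $\g$.

\subsection{The gradient section}
Choose a complement $D^\perp$ to $D$ in $E$, and identify it with $E/D$. Choose a Riemannian metric on $M$ for which $D^\perp$ is orthogonal to $D$ and carries the inner product $\omega(\cdot,J\cdot)$. In case (B) we make these choices $G$-invariant.

For $\xi\in\g$, let $\xi^J$ be the section of $D^\perp$ that represents $J\xi_M$. By \eqref{e:moment}, it is minus the gradient of $\mu^\xi$ along $E$. The vector field $\xi^J-i\xi_M=-i(\xi_M+i\xi^J)$ is a section of $P$. Therefore
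\[ s_\xi=(i\xi,\xi^J) \]
is a section of $A$ with \emph{real} anchor. For an orthonormal basis $\xi_1,\dots,\xi_r$ of $\g$, define
\begin{equation}\label{e:e}
e=\sum_b\mu^{\xi_b}s_{\xi_b}=(i\mu,V).
\end{equation}
Its anchor $V$ is minus the gradient of $f=\frac12|\mu|^2$ along $E$.

In case (B) the action preserves $J$ and $D^\perp$. In case (C) the $\xi^J$ are foliate, and the action preserves $J$. So in these two cases
\begin{equation}\label{e:equivariance}
[\hat\xi,s_\eta]\equiv s_{[\xi,\eta]},
\end{equation}
exactly in case (B) and modulo $T\f$ in case (C). By \eqref{e:moment} and the invariance of the inner product, it follows that $[\hat\xi,e]\equiv0$ in the same sense. Hence $[e,\Gamma(A')]\subset\Gamma(A')$ in all three cases. Consequently $\iota_e$ and $\cL_e$ preserve both $\Gamma(\cE)$ and $\cC$.

\subsection{Weights at the critical points}
Let $x$ be a zero of $V$, and put $\beta=\mu(x)$. Then $e(x)=(i\beta,0)$ has zero anchor. So $-\nabla^A_e$ induces an endomorphism of $\cV_x$. Let $\lambda_\cV(x)$ be the smallest real part of its eigenvalues. For a prequantum line bundle, \eqref{e:kostant} gives
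\begin{equation}\label{e:weightL}
\lambda_L(x)=2\pi|\mu(x)|^2.
\end{equation}

Let $O_x\subset D_x^\perp$ be the complex subspace spanned by the vectors $\xi^J(x)$. Let $N_x$ be its orthogonal complement in $D_x^\perp$.

\begin{lemma}\label{l:eigen}
The Hessian $S_x$ preserves $N_x$ and is complex linear on it. Let $\nu(x)\ge0$ be the sum of the absolute values of its negative eigenvalues on the complex vector space $N_x$. Then every eigenvalue of $\cL_e$ on $\wedge A_x^*\otimes\cV_x$ has real part at most
\[ \Lambda(x)-\nu(x)-\lambda_\cV(x). \]
\end{lemma}

\begin{proof}
Since $V(x)=0$, the bracket with $e$ induces an endomorphism $\ad_e$ of $A_x$. For a vector field $Y$ tangent to $E$ we have $[V,Y](x)=S_xY$. Therefore $\rho\circ\ad_e=S_x\circ\rho$. The operator $\cL_e$ acts on $A_x^*$ as minus the transpose of $\ad_e$. It suffices to show that the eigenvalues of $\ad_e$ are real, and that the negative ones add up to $-(\Lambda(x)-\nu(x))$. We treat the kernel and the image of $\rho$ separately.

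The kernel consists of the pairs $(\xi,0)$ with $\xi\in\g_\bC$ and $\xi_M(x)\in P_x$. By \eqref{e:bracket}, $\ad_e$ acts on it by $\xi\mapsto i[\beta,\xi]$, which is Hermitian. Suppose $i[\beta,\xi]=\lambda\xi$ for such an element $\xi\ne0$. Then non-negativity of $P$ and \eqref{e:moment} give
\[ 0\le i\omega(\xi_M,\bar\xi_M)_x=i\langle\beta,[\xi,\bar\xi]\rangle=i\langle[\beta,\xi],\bar\xi\rangle=\lambda|\xi|^2. \]
So there are no negative eigenvalues on the kernel.

The image is
\[ \rho(A_x)=(D_x\oplus O_x)_\bC\oplus N_x^{0,1}. \]
The real operator $S_x$ preserves this space, and hence preserves its real part $D_x\oplus O_x$. It is symmetric, and it vanishes on $D_x$ because $f$ is constant along $D$. So it preserves $O_x$ and $N_x$. It then preserves $N_x^{0,1}=\rho(A_x)\cap(N_x)_\bC$, and is therefore complex linear on $N_x$.

The eigenvalues of $S_x$ on $\rho(A_x)$ are those on $(E_x)_\bC$, with the eigenvalues on $N_x^{1,0}$ removed. This gives the claim.
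\end{proof}

\subsection{Localization to the zero level}

\begin{theorem}\label{t:localization}
Suppose that
\begin{equation}\label{e:window}
\lambda_\cV(x)+\nu(x)>0\quad\text{at every zero $x$ of $V$ outside $Z$.}
\end{equation}
Then in each of the cases \textup{(A), (B), (C)}, the restriction map $\cC\to\cC_Z$ is an isomorphism on cohomology.
\end{theorem}

\begin{proof}
Multiplication by a function of $f$ preserves $\cC$, so the restriction map is onto. Its kernel is the subcomplex of cochains with compact support in $\{f>0\}$. We show that this subcomplex is acyclic by applying Section \ref{s:flows}, with $\iota=\iota_e$ and $\cL=\cL_e$ acting on sections of $\cE$.

In case (A) we take $d$ to be the differential of $A$, and $G$ trivial. In case (B) we take $d=d_P$, which agrees with the differential of $A$ on invariant sections. In both cases $d$ differentiates only along $E$. A non-zero real covector on $E$ is non-zero on $P$, because $P+\overline P=E_\bC$. So the complex is elliptic along the leaves. In case (C) we take $d=\bar\partial$ on the transversals. If $n<2$ then $E=D$, and so $V=0$.

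In every case $\cE_x$ is an $\cL_e$-invariant subspace of $\wedge A_x^*\otimes\cV_x$. By Lemma \ref{l:eigen} and \eqref{e:window}, the eigenvalues of $\cL_x$ have real part less than $\Lambda(x)$. In case (C), passing to a transversal does not change $\Lambda(x)$, since $S_x$ vanishes on $D_x$. Theorem \ref{t:vanishing} and Proposition \ref{p:basic} now apply.
\end{proof}

\section{Quantization commutes with reduction}\label{s:qr}

\subsection{Regular levels}\label{s:regular}
We call $0$ \emph{leafwise regular} if $d\mu\colon E_x\to\g^*$ is onto for all $x\in Z$. Equivalently, the map $\g\to E_x/D_x$ is injective for all $x\in Z$. In this subsection we assume this, and in case (A) we allow $\g$ to be any Lie algebra.

The level set $M_0=Z$ is a manifold. The form $\omega_0=\omega|_{M_0}$ has constant rank, and its null foliation $\f_0$ is generated by $\f$ and $\g$ \cite[Appendix B]{LLSS}. Consider the Lie algebroid
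\[ A_0=\{(\xi,v)\in A|_Z\mid v\in T_\bC Z\}. \]
Since $\xi\mapsto d\mu(\xi^J)$ is invertible along $Z$, we have
\begin{equation}\label{e:split}
A|_Z=A_0\oplus\operatorname{span}_\bC\{s_\xi\mid\xi\in\g\}.
\end{equation}

By \eqref{e:moment} the orbit directions $\g\cdot x$ are isotropic at points of $Z$. So $O_x$ has complex dimension $\dim\g$. The image of the anchor of $A_0$ at $x$ is
\[ P_{0,x}=(D_x\oplus\g\cdot x)_\bC\oplus N_x^{0,1}. \]
It has the same rank as $P$ and as $A_0$, so the anchor identifies $A_0$ with $P_0$. Thus $P_0$ is a non-negative polarization of $(M_0,\omega_0)$, with $D_0=D\oplus\g$ and $E_0=E\cap TZ$. The bundle $\cV_0=\cV|_Z$ is a representation of $P_0$. For $\cV=L$ it is the prequantum line bundle $L_0$, since $\mu$ vanishes on $Z$.

Let $\cC_0\subset\Gamma(M_0,\wedge P_0^*\otimes\cV_0)$ be the subcomplex of cochains annihilated by $\iota_s$ and $\cL_s$ for all sections $s$ of $A'|_Z$. In case (A) it is the whole complex. In case (B), if $G$ acts freely on $Z$, it is the complex of the induced polarization of $Z/G$. In case (C) it is the basic Dolbeault complex of $(M_0,\f_0)$.

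\begin{proposition}\label{p:regular}
The restriction map $\cC_Z\to\cC_0$ is an isomorphism on cohomology.
\end{proposition}

\begin{proof}
We use the method of the splitting theorems in \cite{BLM}. Consider the product algebroid $\widetilde A=A\times T_\bC\g$ over $M\times\g$, and its section
\[ s(x,\eta)=(s_\eta(x),0). \]
Its anchor is real and complete. So $s$ generates a flow $\Psi_t$ of automorphisms of $\widetilde A$ and of the pullback of $\cV$. Let $\Phi$ be the morphism
\[ A_0\times T_\bC\g\hookrightarrow\widetilde A\xrightarrow{\ \Psi_1\ }\widetilde A\to A. \]

The base map of $\Phi$ sends $(z,\eta)$ to the image of $z$ under the time $1$ flow of $\eta^J$. For a small ball $B\subset\g$ about $0$, this is a diffeomorphism from $Z\times B$ onto a neighborhood of $Z$. Over $(z,0)$ we have $\Phi(\alpha,\dot\eta)=\alpha+s_{\dot\eta}(z)$, which is bijective by \eqref{e:split}. So after shrinking $B$, the morphism $\Phi$ is an isomorphism of Lie algebroids with representations.

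It identifies cochains on the neighborhood with differential forms on $B$ taking values in $\Gamma(\wedge P_0^*\otimes\cV_0)$. The radial homotopy of the Poincar\'e lemma on $B$ shows that restriction to $Z$ is a homotopy equivalence. Letting $B$ shrink proves case (A).

In cases (B) and (C), let $\xi_B$ be the linear vector field $\eta\mapsto-[\xi,\eta]$ on $B$. By \eqref{e:equivariance}, the sections $(\hat\xi,\xi_B)$ commute with $s$, modulo $T\f$ in case (C). So $\Phi$ identifies $A'$ with the span of these sections, together with $T\f$ in case (C). The radial homotopy is compatible with contraction and Lie derivative by linear vector fields. It therefore preserves the subcomplexes in question.
\end{proof}

\subsection{The main theorem}
At a singular level, we take the cohomology of $\cC_Z$ as the definition of the quantization of the reduced space. Proposition \ref{p:regular} shows that this is consistent with the regular case. Section \ref{s:kahler} shows that it agrees with the usual definition for singular K\"ahler quotients.

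\begin{theorem}\label{t:main}
Let $(M,\omega)$ be a compact presymplectic manifold with a non-negative polarization, and with a polarized Hamiltonian action of a compact Lie algebra $\g$. Let $\cV$ be a prequantum line bundle, or any representation of $\g\ltimes P$ that satisfies \eqref{e:window}. Let $\cC$ be one of the complexes of Section \ref{s:three}. Then restriction induces an isomorphism
\[ H^q(\cC)\cong H^q(\cC_Z)\qquad\text{for all }q. \]
If $0$ is leafwise regular, it induces an isomorphism $H^q(\cC)\cong H^q(\cC_0)$. If $Z$ is empty, then $\cC$ is acyclic.
\end{theorem}

\begin{proof}
A prequantum line bundle satisfies \eqref{e:window}, by \eqref{e:weightL} and because $\nu\ge0$. Now apply Theorem \ref{t:localization} and Proposition \ref{p:regular}.
\end{proof}

Case (A) with $\cV=L$ is Theorem \ref{t:intro}. In case (C), the basic Dolbeault cohomology is finite dimensional \cite{Kacimi}. The Lie algebra $\g$ acts on basic sections through a compact group with dense image \cite[Sections 2.5 and 3.3]{LLSS}. Averaging over this group gives $H^q(\cC)=H^{0,q}_\bas(M,\f,L)^\g$, and Theorem \ref{t:introbasic} follows.

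\subsection{Non-compact Lie algebras}
For high powers of $L$, the hypothesis on $\g$ can be dropped.

\begin{theorem}
Let $\g$ be any finite dimensional Lie algebra with a polarized Hamiltonian action on $M$, and suppose that $0$ is leafwise regular. Then for all sufficiently large $k$, restriction from $\Omega(A,L^k)$ to $\Gamma(M_0,\wedge P_0^*\otimes L_0^k)$ is an isomorphism on cohomology.
\end{theorem}

\begin{proof}
Define $e$ and $f$ as in \eqref{e:e}, using any inner product on $\g$. The anchor of $e$ is still minus the gradient of $f$ along $E$. By leafwise regularity, the zeros of $V$ outside $Z$ form a compact set. On this set $|\mu|$ is bounded below and $\ad_e$ is bounded. At these points $\cL_e$ acts on $L^k$ by $-2\pi k|\mu|^2$. So for large $k$ all eigenvalues of $\cL_x$ have negative real part. Apply Theorem \ref{t:vanishing} and Proposition \ref{p:regular} as before.
\end{proof}

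\section{Examples}\label{s:examples}

\subsection{K\"ahler manifolds}\label{s:kahler}
Let $X$ be a compact K\"ahler manifold with a holomorphic Hamiltonian action of a compact connected group $G$. Let $\cV$ be an equivariant holomorphic vector bundle. The quotient $X_0=Z/G$ is a complex space. It carries a sheaf $\cV_0$, whose stalk at an orbit consists of the germs along that orbit of invariant holomorphic sections of $\cV$ \cite{Sjamaar,HeinznerLoose}.

The orbits in $Z$ are isotropic, hence totally real, so each has a basis of invariant Stein neighborhoods. It follows that in case (B), $\cC_Z$ is the complex of global sections of a fine resolution of $\cV_0$. Theorem \ref{t:main} gives the following.

\begin{corollary}
If $\cV$ satisfies \eqref{e:window}, then $H^q(X,\cV)^G\cong H^q(X_0,\cV_0)$ for all $q$.
\end{corollary}

The number $\nu(x)$ is the weight of the determinant of the normal bundle to the Kirwan stratum through $x$. So for projective $X$ this is Teleman's theorem \cite{Teleman}. Here $X$ need not be algebraic, and $X_0$ may be singular.

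The strict inequality in \eqref{e:window} cannot be weakened. Let the circle rotate $\mathbb{CP}^1$, with $Z$ the equator, and let $\cV$ be the canonical bundle. Then $\lambda_\cV+\nu=0$ at the poles. The group $H^1(X,\cV)^G$ is non-zero, although $X_0$ is a point. The canonical bundle is also a prequantum line bundle for a negative polarization. So the non-negativity of $P$ cannot be omitted either.

\subsection{Energy surfaces and twist flows}
Let $M=S^2\times\bR^2/\bZ^2$. Give $S^2$ the prequantum line bundle $\cO(k)$, and let $h\colon S^2\to[0,k]$ be the moment map for rotation. Give the torus the form $l\,ds\wedge dt$, and a prequantum line bundle whose Bohr--Sommerfeld circles are those with $s\in\frac1l\bZ$. Take the mixed polarization $P=T^{0,1}S^2\oplus\bC\partial_t$.

For a non-constant smooth function $c\colon\bR/\bZ\to(-k,0)$, the Hamiltonian
\[ \mu=h+c(s) \]
generates a polarized action of $\g=\bR$, and $0$ is leafwise regular. The energy surface $M_0$ is a $3$-torus. Its null foliation is a linear flow on each torus $s=\text{const}$, with slope proportional to $c'(s)$. The iterates of the return map have unbounded derivatives, so $\f_0$ is not Riemannian.

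The space $\cQ(M)$ is concentrated in degree $1$. It has a basis indexed by pairs $(s,j)$, with $s\in\frac1l\bZ/\bZ$ and $0\le j\le k$. The generator of $\g$ acts on it with eigenvalues $2\pi i(j+c(s))$. By Theorem \ref{t:intro}, $\cQ(M_0)$ is concentrated in degrees $1$ and $2$, and in each of them it has dimension
\[ \#\{s\in\tfrac1l\bZ/\bZ\mid c(s)\in\bZ\}. \]
This is the multiplicity of the eigenvalue $0$ of the quantum Hamiltonian. It is also the number of Bohr--Sommerfeld tori in $M_0$.

\subsection{Haefliger suspensions and Anosov flows}
Let $Y$ be a compact symplectic manifold with a non-negative polarization, a prequantum line bundle, and a polarized Hamiltonian action of $\g$. Suppose the fundamental group of a closed manifold $B$ acts on $Y$, preserving all of this data. Then the suspension $\widetilde B\times_{\pi_1(B)}Y$ satisfies the hypotheses of Theorem \ref{t:main}. In \cite{LLSS} the action of $\pi_1(B)$ must be isometric. Here it may, for example, act by hyperbolic automorphisms on a torus factor of $Y$ polarized by the stable foliation.

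Similarly, let $\Sigma$ be the unit tangent bundle of a closed hyperbolic surface, with contact form $\alpha$. The weak stable foliation is a real polarization of $(\Sigma,d\alpha)$. The trivial line bundle with connection $d-2\pi i\alpha$ is a prequantum line bundle. Let $X$ be a prequantized K\"ahler Hamiltonian $G$-manifold, on which $\pi_1(\Sigma)$ acts by automorphisms that commute with $G$. Then Theorem \ref{t:main} applies to $\widetilde\Sigma\times_{\pi_1(\Sigma)}X$, whose null foliation covers the geodesic flow.

\subsection{Sasakian manifolds}
Let $M$ be a compact Sasakian manifold with contact form $\alpha$. Its Reeb foliation is transversely K\"ahler. For real $k>0$, the trivial line bundle with connection $d-2\pi ik\alpha$ prequantizes $k\,d\alpha$. Its basic Dolbeault complex is the part of the Kohn--Rossi complex on which the Reeb field acts by $2\pi ik$.

For a compact connected group of Sasakian automorphisms, case (C) of Theorem \ref{t:main} identifies the invariant cohomology of this complex with that of the reduced space. This holds for every $k>0$, in every degree, and at singular levels. For CR functions on more general CR manifolds, see \cite{HMM,HHMM}.

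\end{document}
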